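\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Qlbar}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\cc}{\underline{\Qlbar}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\levi}{\mathfrak{l}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
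\newcommand{\spr}{\mathfrak{spr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}

\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection}{1em}{}

\title{Exterior powers of Springer sheaves\\ on a reductive Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every reductive Lie algebra in good characteristic, we determine the exterior powers, under additive convolution, of the Springer sheaf of the reflection representation. They are the Springer sheaves of the exterior powers of that representation, except in types $F_4$ and $E_8$, where the cuspidal sheaf appears twice as an extra summand. The main step is a splitting theorem, valid in every characteristic, whose proof is case-free. It also yields a conjecture of Sommers on the cohomology rings of Springer fibers.
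\end{abstract}

\section{Basic notations.}
We work over an algebraically closed field $\kk$ of characteristic $p>0$. Sheaves and representations of finite groups have coefficients in $\Qlbar$, $\ell\ne p$. The constructible bounded derived category of a quotient stack $X$ is denoted by $D^b(X)$, and the constant sheaf by $\cc$. Tate twists are omitted.

Let $G$ be a connected reductive group, $B$ a Borel subgroup with unipotent radical $U$, and $T\subset B$ a maximal torus. Their Lie algebras are $\g,\fb,\fn,\ft$. We write $\B$ for the flag variety, $W$ for the Weyl group, $N$ for the number of positive roots, and $s_\alpha\in W$ for the reflection in a root $\alpha$. Put
\[
 V=X^*(T)\otimes\Qlbar,\quad r=\dim V,\quad R=\operatorname{Sym}V=\HH^\bullet_T(\mathrm{pt}),\quad \Delta=\prod_{\alpha>0}\alpha\in R.
\]
The Schur functor of a partition $\lambda$ is denoted by $\Sch^\lambda$, so that $\Sch^{(1^k)}=\wedge^k$. We regard it as a direct summand of a tensor power.

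\section{Introduction.}
Let $a:\g\times\g\to\g$ be the sum map. The convolution $\F\star\F'=a_!(\F\boxtimes\F')$ makes $D^b(\g/G)$ a symmetric monoidal category. We denote its exterior powers and Schur functors by $\wedge^k_+$ and $\Sch^\lambda_+$. Springer theory assigns a perverse sheaf $\spr(M)$ on $\g/G$ to each representation $M$ of $W$. We normalize it so that the trivial representation gives the monoidal unit.

Bezrukavnikov and Tolmachov \cite{BT} proved that $\wedge^k_+\spr(V)\simeq\spr(\wedge^kV)$ for $\g=\gl_n$, and left open whether this extends to other $\g$. Our first theorem answers this question. When $G$ is simple of type $F_4$ or $E_8$ and $p$ is good, let $\cC$ be Lusztig's cuspidal perverse sheaf on the nilpotent cone. It comes from the sign local system on the orbit $F_4(a_3)$, respectively $E_8(a_7)$.

\begin{theorem}\label{thm:main}
Assume that $p$ is good for $G$.
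\begin{enumerate}
\item[(a)] If $G$ has no simple factor of type $F_4$ or $E_8$, then for all $k$
\[
 \wedge^k_+\spr(V)\simeq\spr(\wedge^kV).
\]
\item[(b)] If $G$ is simple of type $F_4$ or $E_8$, then
\[
 \wedge^k_+\spr(V)\simeq\spr(\wedge^kV)\oplus
 \begin{cases}
 \cC,& k=r/2,\\
 \cC[-2],& k=r/2+1,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{enumerate}
\end{theorem}

Together with the product formula \eqref{eq:product} below, this gives the answer for every reductive $G$. Note that the third exterior power in type $F_4$ and the fifth in type $E_8$ are not perverse.

The summand $\spr(\wedge^kV)$ is present for a general reason. Say that a representation $M$ of $W$ is \emph{of reflection type} if $s_\alpha-1$ has rank at most $1$ on $M$ for every root $\alpha$.

\begin{theorem}\label{thm:summand}
Let $G$ and $p$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $W$ acts nontrivially on $M$, that $\lambda$ is a partition of $k\ge2$, and that $\Sch^\lambda M\neq0$. Then $\spr(\Sch^\lambda M)$ is a direct summand of $\Sch^\lambda_+\spr(M)$ if and only if $\lambda=(1^k)$ and $M$ is of reflection type.
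\item[(b)] If all simple factors of $G$ have type $A$, then $\wedge^k_+\spr(M)\simeq\spr(\wedge^kM)$ for all $k$ and all $M$ of reflection type.
\end{enumerate}
\end{theorem}

Tolmachov \cite{Tol} proved a version of the result of \cite{BT} for the truncated convolution on the group $\GL_n$, and raised the question of the other Schur functors. Part (a) implies that on $\gl_n$, $n\ge 2$, the complex $\Sch^\lambda_+\spr(V)$ is never semisimple when $\lambda$ has at most $n$ rows and more than one column.

The same arguments give a statement about Springer fibers $\B_e$.

\begin{theorem}\label{thm:fibers}
Let $G$ be $\GL_n$ or a simple group not of type $A$, let $p$ be good, and let $e\in\g$ be nilpotent. The algebra homomorphism
\[
 \wedge^\bullet\big((\HH^\bullet(\B_e)\otimes V)^W\big)\longrightarrow(\HH^\bullet(\B_e)\otimes\wedge^\bullet V)^W
\]
is surjective. It is bijective unless $e$ has type $F_4(a_3)$ in $F_4$ or $E_8(a_7)$ in $E_8$. In these two cases its kernel has dimension $2$.
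\end{theorem}

The bijectivity is Conjecture 1 of Sommers \cite{Som}, who found the two exceptions and expected surjectivity for them as well. The case $e=0$ is a theorem of Solomon \cite{Sol}. Henderson \cite{Hen} treated elements regular in a Levi subalgebra, under a condition that always holds in types $A,B,C$, and Sommers treated all $e$ in types $B$ and $C$. In these three types Theorem \ref{thm:main} could also be deduced from their results. To our knowledge the conjecture was open in types $D$, $E$ and $F$.

Sommers also computed, case by case, the graded character of the target in Theorem \ref{thm:fibers}, proving and extending a conjecture of Lehrer and Shoji \cite{LS}. That computation does not determine the multiplication. We use it to identify the complementary summand once the splitting is established. We do not determine the complement in bad characteristic.

As in \cite{BT}, we begin by applying the Fourier transform. Their bound on the rank of a sum of matrices is replaced here by a bound on Frobenius weights. This reduces the splitting to a divisibility property, which is checked one root at a time and is a relative of the Jacobian computations in \cite{Sol} and \cite{Hen}.

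\section{Springer theory.}\label{sec:springer}
General references are \cite{BM} and \cite{Sho}. In order to allow all $p$, we work on the dual space $\g^*=\ft^*\oplus\bigoplus_\alpha\g^*_\alpha$, where $\g^*_\alpha$ is the line of $T$-weight $\alpha$. The annihilator of $\fn$ is $\fn^\perp=\ft^*\oplus\bigoplus_{\alpha>0}\g^*_\alpha$. Let
\[
 \pi:\tilde\g^*=G\times^B\fn^\perp\to\g^*,\qquad \K=\pi_*\cc\in D^b(\g^*/G).
\]
The fiber $\B_\xi$ of $\pi$ consists of the Borel subgroups whose nilradical is annihilated by $\xi$.

Suppose first that $[G,G]$ is simply connected. Then the differentials $h_\alpha\in\ft$ of the coroots are nonzero, so the set $\ft^*_{reg}$ of $\eta\in\ft^*$ with all $\eta(h_\alpha)\ne0$ is nonempty. The map $\pi$ is small, and is a $W$-torsor over the open set $G\cdot\ft^*_{reg}$. Let us recall why this needs no hypothesis on $p$. By induction on the height of roots, the action map $U\times\ft^*_{reg}\to\ft^*_{reg}+\fb^\perp$ is an isomorphism. Thus $G/T\times\ft^*_{reg}$ is open in $\tilde\g^*$, and the differential of $\pi$ is invertible there. For $\eta\in\ft^*_{reg}$, the points of $\B^T$ are therefore isolated in $\B_\eta$. Every component of $\B_\eta$ has a $T$-fixed point, so $\B_\eta=\B^T$, which gives the torsor. Finally, $\tilde\g^*\times_{\g^*}\tilde\g^*$ is a union of vector bundles over the $G$-orbits in $\B^2$. Each has total dimension $\dim\g$ and meets the preimage of $G\cdot\ft^*_{reg}$, which gives smallness.

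It follows that $W$ acts on $\K$, and we put
\[
 \K(M)=(\K\otimes M)^W.
\]
Up to shift, this is the intermediate extension of a local system on $G\cdot\ft^*_{reg}$. Fix $\eta\in\ft^*_{reg}$. The stalk $\K_\eta$ is the space of functions on $\B^T=W$, with $W$ acting by right translations. We identify $M$ with $\K(M)_\eta$ by sending $m$ to the function $w\mapsto w^{-1}m$.

For arbitrary $G$, let $G_{sc}$ be the simply connected cover of $[G,G]$. Then $\K$ is the pullback of the corresponding sheaf for $G_{sc}$ along $\g^*\to\g^*_{sc}$, and we give it the pulled back action of $W$. This agrees with the action above when $[G,G]$ is simply connected, as one sees over $G\cdot\ft^*_{reg}$. Equivariance causes no difficulty: $G$ acts on $\g^*_{sc}$ through the adjoint group $G_{ad}$, and $D^b(\g^*_{sc}/G_{ad})\to D^b(\g^*_{sc}/G_{sc})$ is fully faithful.

\section{Fourier-Deligne transform.}\label{sec:fourier}
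We use the transform
\[
 \FT:D^b(\g/G)\to D^b(\g^*/G)
\]
without the customary shift by $\dim\g$; see \cite{Bry}. With this normalization it is a symmetric monoidal equivalence from $\star$ to $\otimes$. It takes $!$-pushforward along a linear map to pullback along the transpose. It sends the Springer sheaf, which is the direct image of $\cc[2N]$ from $G\times^B\fn$, to $\K$. The summands $\spr(M)$ are defined by
\[
 \FT(\spr(M))=\K(M),
\]
in agreement with \cite{BT}. On $\g^*$, Schur functors will always refer to $\otimes$.

Write $G_{sc}=\prod_{i=1}^c G_i$ with $G_i$ simple, and $V=V^W\oplus\bigoplus V_i$ accordingly. Let $f_i:\g_i\to\g$ be the natural maps. By Section \ref{sec:springer}, $\spr(M_1\boxtimes\dots\boxtimes M_c)$ is the convolution of the sheaves $f_{i!}\spr(M_i)$. Expanding the exterior powers of a direct sum, we get
\begin{equation}\label{eq:product}
 \wedge^\bullet_+\spr(V)\simeq\wedge^\bullet(V^W)\otimes\big(f_{1!}{\wedge^\bullet_+}\spr(V_1)\star\dots\star f_{c!}{\wedge^\bullet_+}\spr(V_c)\big).
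\end{equation}

For $k\ge1$, consider the composition
\[
 \mu_k:\wedge^k\K(M)\to\K^{\otimes k}\otimes M^{\otimes k}\to\K\otimes\wedge^kM\to\K(\wedge^kM).
\]
The first arrow is the inclusion of a summand. The second is the cup product tensored with the projection to $\wedge^kM$, and the third is averaging over $W$. The morphism $\mu_k$ is pulled back from the one for $G_{sc}$. When $[G,G]$ is simply connected, its stalk at $\eta$ is the identity of $\wedge^kM$. Our main step is the following.

\begin{theorem}\label{thm:split}
If $M$ is of reflection type, then $\mu_k$ has a right inverse in $D^b(\g^*/G)$ for every $k\ge1$.
\end{theorem}

A right inverse for $G_{sc}$ pulls back to one for $G$. So in the next three sections we assume that $[G,G]$ is simply connected.

\section{Weight estimate.}
For a $T$-variety $Y$ with structure map $b:Y/T\to\mathrm{pt}/T$, put $\HH^i_{c,T}(Y,\F)=\HH^i(\mathrm{pt}/T,b_!\F)$. We omit $\F$ if it is the constant sheaf. These groups have the usual long exact sequence for a closed invariant subset and its complement. They carry Frobenius weights when $Y$ and the action are defined over a finite field, as will be the case below.

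If $T$ acts on $\mathbb{A}^1$ by a character $\chi$, the sequence for $Y\times\{0\}\subset Y\times\mathbb{A}^1$ reads
\begin{equation}\label{eq:gysin}
 \dots\to\HH^{i-2}_{c,T}(Y)\xrightarrow{\ \chi\ }\HH^i_{c,T}(Y)\xrightarrow{\ \partial\ }\HH^{i+1}_{c,T}(Y\times\Gm)\to\dots,
\end{equation}
and $\partial$ preserves weights.

\begin{lemma}\label{lem:weights}
Let $E$ be a representation of $T$, and let $Y\subset\mathbb{P}(E)$ be a locally closed $T$-stable subvariety defined over a finite field. If all $T$-orbits in $Y$ have dimension at least $d$, then $\HH^i_{c,T}(Y)$ has weights at most $i-d$.
\end{lemma}

\begin{proof}
Choose a basis of weight vectors in $E$, and stratify $\mathbb{P}(E)$ according to which coordinates vanish. By the long exact sequence, we may assume that $Y$ is nonempty and lies in one stratum $D$. This stratum is a torus, on which $T$ acts through a homomorphism $T\to D$. The image $T'$ is a subtorus of dimension $n\ge d$. Choosing a complementary subtorus, we get $Y=T'\times Y'$ with trivial action on $Y'$. Hence
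\[
 \HH^\bullet_{c,T}(Y)=\HH^\bullet_{c,T}(T')\otimes\HH^\bullet_c(Y').
\]
The torus $T$ acts on $T'\simeq\Gm^n$ by linearly independent characters $\chi_1,\dots,\chi_n$. Applying \eqref{eq:gysin} $n$ times gives $\HH^\bullet_{c,T}(T')=R/(\chi_1,\dots,\chi_n)[-n]$, whose part of degree $j$ is pure of weight $j-n$. By \cite{Del}, $\HH^j_c(Y')$ has weights at most $j$.
\end{proof}

Put $\fu=\bigoplus_{\alpha>0}\g^*_{-\alpha}$, so that $\g^*=\fn^\perp\oplus\fu$. Let
\[
 Z_k=\{(\xi,B_1,\dots,B_k)\in\fu\times\B^k:\ B_1,\dots,B_k\in\B_\xi\}.
\]
By base change, $\HH^\bullet_{c,T}(Z_k)=\HH^\bullet_{c,T}(\fu,\K^{\otimes k})$. The fiber of $Z_k$ over $\xi=0$ is $\B^k$. For $c\in\HH^\bullet_T(\B^k)$ and a $T$-fixed point $z\in\B^k$, let $c(z)\in R$ be the restriction of $c$ to $z$.

The next proposition reduces a computation to orbits of dimension at most one, an idea due to Chang and Skjelbred \cite{CS}; see also \cite{GKM}. Their freeness hypothesis is replaced by Lemma \ref{lem:weights}. For earlier uses of weights in equivariant cohomology, see \cite{FW}.

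\begin{proposition}\label{prop:image}
The image of the restriction map $\HH^\bullet_{c,T}(Z_k)\to\HH^\bullet_T(\B^k)$ consists of the classes $c$ such that $\Delta$ divides $c(z)$ for every $T$-fixed point $z$. For $k=1$ this map is injective.
\end{proposition}

\begin{proof}
Let $Y\subset Z_k$ be the open set $\xi\neq0$. It has no $T$-fixed points. We first find the union $Y_1$ of its one-dimensional orbits.

Let $\alpha>0$, let $T_\alpha\subset\ker\alpha$ be the subtorus of codimension one in $T$, and let $0\ne\xi\in\g^*_{-\alpha}$. The variety $\B_\xi$ depends only on the line $\g^*_{-\alpha}$, so it is $T$-stable. Each component of $\B^{T_\alpha}$ is a projective line, made of one open $T$-orbit and two fixed points. Exactly one of these two Borel subgroups has $\alpha$ as a root, and so exactly one lies in $\B_\xi$. Being closed and $T$-stable, $\B_\xi$ meets the component in that point only. Consequently each component of $(\B^k)^{T_\alpha}$ contains exactly one point $z$ of $\B_\xi^k$, and $z$ is fixed by $T$. Call the resulting lines $\g^*_{-\alpha}\times\{z\}\subset Z_k$ \emph{special}.

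Distinct positive roots are not proportional. So a point $(\xi,z)\in Y_1$ has $\xi\in\g^*_{-\alpha}$ for some $\alpha>0$, and it is then fixed by $T_\alpha$. Thus $Y_1$ is the disjoint union of the special lines with their origins removed. It is closed in $Y$.

A class $c\in\HH^i_T(\B^k)$ lies in the image if and only if its boundary $\partial c\in\HH^{i+1}_{c,T}(Y)$ is zero. Since $\HH^i_T(\B^k)$ is pure, $\partial c$ has weight $i$. The kernel of $\HH^{i+1}_{c,T}(Y)\to\HH^{i+1}_{c,T}(Y_1)$ is a quotient of $\HH^{i+1}_{c,T}(Y\setminus Y_1)$, which has weights at most $i-1$ by Lemma \ref{lem:weights} with $d=2$. Therefore $\partial c=0$ if and only if $\partial c$ vanishes on each punctured special line.

The restriction of $\partial c$ to $(\g^*_{-\alpha}\setminus0)\times\{z\}$ is the boundary of $c(z)$. By \eqref{eq:gysin}, it vanishes if and only if $\alpha$ divides $c(z)$. Now $c(z)\bmod\alpha$ is the image of $c(z)$ in $\HH^\bullet_{T_\alpha}(\mathrm{pt})$, so it depends only on the component of $(\B^k)^{T_\alpha}$ containing $z$. Hence $\partial c=0$ if and only if every positive root divides $c(z)$ at every fixed point $z$. This is the first assertion.

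The space $\fu$ is stable under the Borel subgroup opposite to $B$, so $Z_1$ is a vector bundle over each orbit of that subgroup in $\B$. These orbits are affine spaces, and it follows that $\HH^i_{c,T}(Z_1)$ is pure of weight $i$. The kernel of the restriction map is a quotient of $\HH^i_{c,T}(Y)$, which has weights at most $i-1$ by Lemma \ref{lem:weights} with $d=1$. So the kernel is zero.
\end{proof}

\section{Hyperbolic localization.}
Let $\mathscr{A}\subset D^b(\g^*/G)$ be the full subcategory of direct summands of finite sums of the objects $\K^{\otimes k}$, $k\ge1$. It is closed under tensor products, and contains the source and the target of $\mu_k$.

\begin{lemma}\label{lem:hom}
There is an isomorphism $\Hom(\K,\F)\simeq\HH^{2N}_{c,T}(\fu,\F)$, natural in $\F\in\mathscr{A}$.
\end{lemma}

\begin{proof}
On quotient stacks, $\pi$ is the closed embedding $i:\fn^\perp/B\to\g^*/B$ followed by the smooth proper map $\g^*/B\to\g^*/G$ of relative dimension $N$. By adjunction,
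\[
 \Hom(\K,\F)=\HH^{2N}_B(\fn^\perp,i^!\F)=\HH^{2N}_T(\fn^\perp,i^!\F).
\]
The last group is the cohomology of $\g^*$ with supports in $\fn^\perp$. Since $\fn^\perp\cap\fu=0$, restriction to $\fu$ defines a natural map from it to $\HH^{2N}_{c,T}(\fu,\F)$. This map comes from a morphism in $D^b(\mathrm{pt}/T)$. To see that the morphism is invertible, we may take $\F=\K^{\otimes k}$ and forget the $T$-equivariance.

Let $\gamma:\Gm\to T$ be the sum of the positive coroots, and let $t\in\Gm$ act on $\g^*$ by $\xi\mapsto t\cdot\gamma(t)\xi$. The weights of this action are positive on $\fn^\perp$ and negative on $\fu$. The complex $\K^{\otimes k}$ is equivariant for it, because it is equivariant for both $G$ and dilations. Braden's theorem \cite[Theorem 1]{Bra} says in this situation that $\mathrm{R}\Gamma(\fn^\perp,i^!\F)\to\mathrm{R}\Gamma_c(\fu,\F)$ is an isomorphism.
\end{proof}

Dilations contract $\g^*$ to the origin, so $\HH^\bullet_T(\g^*,\F)\to\HH^\bullet_T(\{0\},\F)$ is an isomorphism for $\F\in\mathscr{A}$. Its inverse followed by restriction to $\eta$ is a natural map
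\[
 \sigma_\F:\HH^\bullet_T(\{0\},\F)\to\HH^\bullet_T(\{\eta\},\F)=R\otimes\F_\eta.
\]
Here we used that $\F_\eta$ is concentrated in degree $0$. Let $\Lambda(\F)$ be the image of $\sigma_\F$, and let
\[
 \theta_\F:\HH^\bullet_{c,T}(\fu,\F)\to R\otimes\F_\eta
\]
be restriction to the origin followed by $\sigma_\F$.

\begin{lemma}\label{lem:lattice}
Let $\F\in\mathscr{A}$.
\begin{enumerate}
\item[(a)] $\Lambda(\F)$ is a graded free $R$-module of rank $\dim\F_\eta$, and $\Lambda(\F)\otimes_R\Qlbar\simeq\HH^\bullet(\F_0)$.
\item[(b)] $\Lambda(\Sch^\lambda\F)=\Sch^\lambda\Lambda(\F)$ inside $R\otimes\Sch^\lambda\F_\eta$, the Schur functor of $\Lambda(\F)$ being taken over $R$.
\item[(c)] The image of $\theta_\F$ is $\Lambda(\F)\cap(\Delta R\otimes\F_\eta)$.
\item[(d)] $\theta_{\K(M)}$ is injective for every representation $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\F=\K^{\otimes k}$. A class in $\HH^\bullet_T(\B^k)$ extends to the $k$-fold fiber product of $\tilde\g^*$ over $\g^*$ by pullback from $\B^k$. Hence $\sigma_\F$ is the map $c\mapsto(c(z))_z$, where $z$ runs over $\B_\eta^k=(\B^k)^T$. This map is injective, and (a) is the equivariant formality of $\B^k$. Proposition \ref{prop:image} gives (c), as well as the injectivity of $\theta_\K$. The K\"unneth formula gives $\Lambda(\F\otimes\F')=\Lambda(\F)\otimes_R\Lambda(\F')$ for two such objects.

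All these statements concern natural transformations of additive functors, so they pass to direct sums and summands. Applying a Young symmetrizer to $\Lambda(\F^{\otimes k})=\Lambda(\F)^{\otimes k}$ gives (b).
\end{proof}

\section{Divisibility.}
For a root $\alpha$, let $M=M_\alpha^+\oplus M_\alpha^-$ be the decomposition into the $(\pm1)$-eigenspaces of $s_\alpha$. By \cite{GKM}, $\Lambda(\K)\simeq\HH^\bullet_T(\B)$ consists of the functions $c:W\to R$ with $c(w)\equiv c(s_\alpha w)\bmod\alpha$ for all $w$ and $\alpha$. For the function $w\mapsto(1\otimes w^{-1})m$, where $m\in R\otimes M$, this condition says that $\alpha$ divides $m-(1\otimes s_\alpha)m$. Thus
\begin{equation}\label{eq:gkm}
 \Lambda(\K(M))=\bigcap_{\alpha>0}\big((R\otimes M_\alpha^+)\oplus(\alpha R\otimes M_\alpha^-)\big).
\end{equation}
Let $(\Sch^\lambda M)_{\alpha,j}$ be the part of $\Sch^\lambda(M_\alpha^+\oplus M_\alpha^-)$ of degree $j$ in $M^-_\alpha$. Localizing \eqref{eq:gkm} at the prime ideal $(\alpha)$ and using Lemma \ref{lem:lattice}(b), we obtain
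\begin{equation}\label{eq:local}
 \Lambda(\Sch^\lambda\K(M))_{(\alpha)}=\bigoplus_{j\ge0}\alpha^jR_{(\alpha)}\otimes(\Sch^\lambda M)_{\alpha,j}.
\end{equation}
At a prime $\mathfrak{p}$ of height one that contains no root, the localization is all of $R_{\mathfrak p}\otimes\Sch^\lambda M$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $\cE=\wedge^k\K(M)$ and $\cP=\K(\wedge^kM)$. Since $\dim M^-_\alpha\le1$, only $j=0,1$ contribute to \eqref{eq:local} for $\lambda=(1^k)$. The module $\Lambda(\cE)$ is free, so it is the intersection of its localizations at primes of height one. It therefore contains $\Delta R\otimes\wedge^kM$. By Lemma \ref{lem:lattice}(c),
\[
 \operatorname{im}\theta_\cE=\Delta R\otimes\wedge^kM\supset\operatorname{im}\theta_\cP.
\]
The stalk of $\mu_k$ at $\eta$ is the identity, so $\theta_\cP\circ\mu_k=\theta_\cE$. As $\theta_\cP$ is injective, $\mu_k$ maps $\HH^\bullet_{c,T}(\fu,\cE)$ onto $\HH^\bullet_{c,T}(\fu,\cP)$. By Lemma \ref{lem:hom}, it maps $\Hom(\K,\cE)$ onto $\Hom(\K,\cP)$. Finally, $\cP$ is a summand of a finite sum of copies of $\K$. Hence $\Hom(\cP,\cE)\to\Hom(\cP,\cP)$ is also onto, and any preimage of the identity is a right inverse.
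\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summand}(a)]
Sufficiency follows from Theorem \ref{thm:split}. Conversely, suppose that $\K(\Sch^\lambda M)$ is a summand of $\Sch^\lambda\K(M)$. We use only the stalks at $0$, which are the same for $G$ and $G_{sc}$, so the argument applies to any $G$. By Lemma \ref{lem:lattice}(a), both stalks have total dimension $\dim\Sch^\lambda M$. They are therefore isomorphic as graded spaces, and the two free submodules $\Lambda(\Sch^\lambda\K(M))$ and $\Lambda(\K(\Sch^\lambda M))$ of $R\otimes\Sch^\lambda M$ have bases of the same degrees. The determinants of these bases then have equal degrees. By \eqref{eq:local} and \eqref{eq:gkm}, this means that
\[
 \sum_{\alpha>0}\sum_j j\dim(\Sch^\lambda M)_{\alpha,j}=\sum_{\alpha>0}\sum_{j\text{ odd}}\dim(\Sch^\lambda M)_{\alpha,j}.
\]
So $(\Sch^\lambda M)_{\alpha,j}=0$ for $j\ge2$. Take any $\alpha$ with $n=\dim M_\alpha^-\ge1$; one exists since the action is nontrivial. Order a basis of eigenvectors of $s_\alpha$ so that $M_\alpha^-$ comes first. The highest weight vector of $\Sch^\lambda M$ then has $j=\lambda_1+\dots+\lambda_n$. As $k\ge2$, the inequality $j\le1$ forces $\lambda=(1^k)$ and $n=1$.
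\end{proof}

If $\Sch^\lambda\K(M)$ is a sum of shifted simple perverse sheaves, then its summands with full support add up to $\K(\Sch^\lambda M)$. This justifies the remark on semisimplicity in the introduction.

\section{Dimension count.}\label{sec:count}
From now on $p$ is good. We may take $G$ to be a product of general linear groups and simply connected simple groups not of type $A$. Indeed, $\mu_k$ is pulled back from $\g^*_{sc}$, and the map $\gl_n^*\to\mathfrak{sl}_n^*$ is surjective, so the invertibility of $\mu_k$ for such products implies it for all groups with the same root system. We identify $\g^*$ with $\g$ by a nondegenerate invariant form. The fibers $\B_x$ become the usual Springer fibers. Their odd cohomology vanishes; see \cite{DLP} and \cite{Sho}.

For $M$ of reflection type, Theorem \ref{thm:split} gives
\[
 \wedge^k\K(M)\simeq\K(\wedge^kM)\oplus\cQ_k,
\]
where the cohomology of the stalk of $\cQ_k$ at $x$ is the kernel of the \emph{surjective} map
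\begin{equation}\label{eq:stalk}
 \mu_{k,x}:\wedge^k\big((\HH^\bullet(\B_x)\otimes M)^W\big)\to(\HH^\bullet(\B_x)\otimes\wedge^kM)^W.
\end{equation}
For nilpotent $x$ and $M=V$, this is the map of Theorem \ref{thm:fibers}: the averaging in the definition of $\mu_k$ has no effect, since $W$ acts on $\HH^\bullet(\B_x)$ by ring automorphisms. It remains to compare the two sides of \eqref{eq:stalk}.

Let $x=x_s+e$ be the Jordan decomposition, with $x_s\in\ft$, and let $L$ be the centralizer of $x_s$. It is a Levi subgroup, with Lie algebra $\levi$, Weyl group $W_L$ and flag variety $\B^L$. The map $\levi/L\to\g/G$ is \'etale at $x$, which gives the standard formula
\begin{equation}\label{eq:ind}
 \HH^\bullet(\B_x)\simeq\operatorname{Ind}_{W_L}^W\HH^\bullet(\B^L_e).
\end{equation}

Suppose that $e$ is regular in a Levi subalgebra of $\levi$, with Weyl group $W'$. By \eqref{eq:ind} and the induction theorem \cite{Lus04}, $\HH^\bullet(\B_x)\simeq\operatorname{Ind}_{W'}^W\Qlbar$ as an ungraded representation. We now count dimensions as in \cite{Hen}. For $M$ of reflection type we have $(\wedge^kM)^{s_\alpha}=\wedge^kM_\alpha^+$, and hence
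\[
 (\wedge^kM)^{W'}=\bigcap_{s_\alpha\in W'}\wedge^kM_\alpha^+=\wedge^k(M^{W'}).
\]
The two sides of \eqref{eq:stalk} thus have equal dimension, and $\mu_{k,x}$ is bijective. In type $A$ every prime is good and every $x$ is of this form, so Theorem \ref{thm:summand}(b) is proved. In any type, this also proves the conjecture of \cite{LS} without tables of Green functions.

For the remaining elements we take $M=V$. For nilpotent $e$, let $A(e)$ be the component group of the centralizer of $e$ in the adjoint group. Put
\[
 P_e(y,q)=\sum_{k,j}\big[(\HH^{2j}(\B_e)\otimes\wedge^kV)^W\big]\,y^kq^j,
\]
a polynomial over the representation ring of $A(e)$.

\begin{theorem}[Sommers; Theorem 2 of \cite{Som} and the discussion preceding it]\label{thm:sommers}
Let $G$ be simple and $p$ good. The multiplicity space of $V$ in $\HH^\bullet(\B_e)$ has graded character $q^{m_1}+\dots+q^{m_n}+q^m\tau$, with $\tau$ an irreducible representation of $A(e)$, unless it is zero. In the first case
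\[
 P_e(y,q)=\Big(\sum_{i=0}^{d}y^iq^{im}\wedge^i\tau\Big)\prod_{j=1}^n(1+yq^{m_j}),
\]
where $d=\dim\tau-1$ for $F_4(a_3)$ in $F_4$ and $E_8(a_7)$ in $E_8$, and $d=\dim\tau$ for all other orbits. In the second case $P_e=1$.
\end{theorem}

For any $x\in\g$, let $p_x(y)=\sum_k y^k\dim(\HH^\bullet(\B_x)\otimes\wedge^kV)^W$. By \eqref{eq:ind},
\[
 p_x(y)=(1+y)^{\dim V^{W_L}}\prod_ip_{e_i}(y),
\]
where the $e_i$ are the components of $e$ in the simple factors of $L$. If none of them has type $F_4(a_3)$ or $E_8(a_7)$, Theorem \ref{thm:sommers} shows that $p_x(y)=(1+y)^s$ for some $s$. The coefficient of $y$ gives $s=\dim(\HH^\bullet(\B_x)\otimes V)^W$. Both sides of \eqref{eq:stalk} then have dimension $\binom{s}{k}$, and $\mu_{k,x}$ is bijective.

The diagrams $F_4$ and $E_8$ are not proper subdiagrams of any connected Dynkin diagram. This proves Theorem \ref{thm:main}(a), and Theorem \ref{thm:fibers} except for the dimension of the kernel.

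\section{Cuspidal summands.}
Let $G$ be simple of type $F_4$ or $E_8$, let $j:\cO\to\g$ be the inclusion of the exceptional orbit, and let $e\in\cO$. By Section \ref{sec:count}, all stalks of $\cQ_k$ outside $\cO$ vanish, so $\cQ_k\simeq j_!j^*\cQ_k$. We need the following entries of the tables of the Springer correspondence \cite[\S13.3]{Car}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
 \cO&A(e)&\dim\B_e&\operatorname{codim}_\g\cO&\wedge^{r/2}V&\text{orbit of }\wedge^{r/2+1}V\\ \hline
 F_4(a_3)&S_4&4&12&(\cO,[2,2])&\tilde A_1\\
 E_8(a_7)&S_5&16&40&(\cO,[2,1^3])&D_4(a_1)
\end{array}
\]
Here a representation $M$ is labelled by the orbit and local system whose intermediate extension is, up to shift, the restriction of $\K(M)$ to the nilpotent cone. Let $\phi$ be the representation of $A(e)$ in the fifth column. In both cases $\dim\phi=r/2$ and $\det\phi=\sgn$.

The orbits in the last column have smaller dimension than $\cO$, so $\wedge^{r/2+1}V$ does not occur in $\HH^\bullet(\B_e)$. By Theorem \ref{thm:sommers}, the powers of $y$ occurring in $P_e$ form an interval. Hence the leading term of $P_e$ in $y$ is $y^{r/2}q^{\dim\B_e}\phi$. In the notation of that theorem,
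\[
 d+n=r/2,\qquad\wedge^d\tau\simeq\phi,\qquad dm+m_1+\dots+m_n=\dim\B_e.
\]
Since $d=\dim\tau-1$, the second relation gives $\dim\tau=\dim\phi=r/2$ and $\det\phi=(\det\tau)^d$. Thus $d=r/2-1$ is odd, $\det\tau=\sgn$, and $n=1$. The restriction map $V=\HH^2(\B)\to\HH^2(\B_e)^{A(e)}$ is $W$-equivariant and nonzero on an ample class, so $m_1=1$. The third relation now gives $m=3$ for $F_4$ and $m=5$ for $E_8$. In both cases $mr=\operatorname{codim}_\g\cO$.

The multiplicity space of $V$ therefore has character $q+q^m\tau$. Subtracting $P_e$ from the character of its exterior algebra, we find that the kernel of $\bigoplus_k\mu_{k,e}$ has character
\[
 (1+yq)\,y^{r/2}q^{mr/2}\sgn.
\]
In particular, it has dimension $2$. Let $\cL$ be the local system on $\cO$ given by $\sgn$. We have shown that
\[
 \cQ_{r/2}\simeq j_!\cL[-\operatorname{codim}_\g\cO],\qquad\cQ_{r/2+1}\simeq\cQ_{r/2}[-2],
\]
and that all other $\cQ_k$ vanish.

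The pair $(\cO,\cL)$ is the unique cuspidal pair for $G$ \cite{Lus84}. It is clean \cite{Lus86}, which means that $\cC=j_!\cL[\dim\cO]$. Moreover, $\cC$ is isomorphic to its own perverse Fourier transform; see \cite{Lus87}, and \cite[Chapter 5]{Let} for all good $p$. In our normalization this reads
\[
 \FT(\cC)\simeq\cC[-\dim\g]\simeq\cQ_{r/2}.
\]
Applying $\FT^{-1}$ completes the proof of Theorems \ref{thm:main} and \ref{thm:fibers}.

\end{document}
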